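# Straightening 2-Cartesian fibrations by lifting a contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abellán and Stern proved that, for every scaled simplicial set $S$, straightening is a Quillen equivalence between 2-Cartesian fibrations over $S$ and diagrams of ∞-bicategories. We give a short proof. The straightening of $X\to S$ is weakly equivalent to a fibre product $P\times_S X$, where $P(s)$ is a complex of paths starting at $s$. This complex is built from a point by filling open boxes, and a fibration lifts the contraction of each box. Hence the values of the straightening are the fibres of $X$, and the theorem follows.

## 1. Introduction

Let $\mathbf B_{/S}$ be the category of marked biscaled simplicial sets over $S$, with the 2-Cartesian model structure. Let $\mathbf M$ be the category of marked-scaled simplicial sets. For a $\mathrm{Set}_\Delta^+$-enriched category $\mathcal C$, let $\mathrm{Mod}_{\mathcal C}$ be the category of enriched functors $\mathcal C^{\mathrm{op}}\to\mathbf M$, with the projective model structure.

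**Theorem** (Abellán–Stern [AS2]). *Let $S$ be any scaled simplicial set and let $\phi\colon\mathfrak C^{\mathrm{sc}}[S]\to\mathcal C$ be a weak equivalence of $\mathrm{Set}_\Delta^+$-categories.*

1. *The adjunction $\mathrm{St}_\phi:\mathbf B_{/S}\rightleftarrows\mathrm{Mod}_{\mathcal C}:\mathrm{Un}_\phi$ is a Quillen equivalence.*
2. *The functor $\mathrm{Un}_\phi$ is a weak equivalence between the $\mathrm{Set}_\Delta^+$-categories of fibrant-cofibrant objects. Hence there is an equivalence of ∞-bicategories $2\mathrm{Cart}(S)\simeq\mathrm{Fun}(S^{\mathrm{op}},\mathrm{Bicat}_\infty)$.*

### Previous proofs

The proof in [AS2] follows Lurie's strategy [HTT, §3.2], [Lu, §3]. It has five parts:

- a product theorem for $\mathrm{St}$;
- an analysis of anodyne maps through orderings of all maximal chains in a cube;
- the case $S=\Delta^0$;
- the case $S=\Delta^n$, which rests on a long construction of a mapping simplex;
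- an induction on $S$ that glues the homotopy theories on both sides.

Abellán treats another variance in [Ab].

Hebestreit, Heuts and Ruit [HHR] gave a short proof of the $(\infty,1)$-categorical theorem. It uses base change along left fibrations and the comparison of mapping spaces in $S$ and $\mathfrak C[S]$.

In other models there are straightening theorems in all dimensions, due to Nuiten [Nu], Moser–Rasekh–Rovelli [MRR], Loubaton [Lo] and Gepner–Heine [GH]. Nuiten's argument reduces to the straightening of left fibrations. To deduce the Theorem from these results, one would still have to identify the functor $\mathrm{St}_\phi$ and the homotopy theory of $\mathbf B_{/S}$ for non-fibrant $S$. In [AS2], the invariance of that homotopy theory under fibrant replacement of $S$ is a corollary of the Theorem.

### What is new

We introduce the functor $\Phi(X)=P\times_S X$, where $P$ is essentially the straightening of $S$ itself. We prove three statements.

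- There is a natural weak equivalence $\mathrm{St}\to\Phi$ (§4).
- Both functors are left Quillen (§5).
- For $\phi=\mathrm{id}$ and every 2-Cartesian fibration $X\to S$, the inclusion $X_s\to\Phi(X)(s)$ is a trivial cofibration (§6).

The third statement is proved directly over an arbitrary base, by a covering homotopy argument. This replaces both the mapping simplex and the gluing of homotopy theories. No product theorem is needed, since $\Phi(K\times X)=K\times\Phi(X)$. A horn inclusion in dimension $n$ requires at most $n$ horn fillings after applying $\Phi$.

We use no result of [AS2] and no other straightening theorem. Part 1 does not even use that $\mathfrak C^{\mathrm{sc}}$ is a Quillen equivalence. The inputs are listed in §2.

Several ideas have precedents. The reduction to fibres is Lurie's [HTT, §3.2.3]. The functor $\Phi$ is a coherent analogue of the left adjoint of the relative nerve [HTT, §3.2.5], [HM]. The object $P$ is a directed form of the cubical path fibration behind Adams' cobar construction [Ad], [KS], [RS]. The homotopy in §4 extends the one used over a point in [AS2], and the two tetrahedra in §5 are adapted from that paper.

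## 2. Background

### Marked biscaled simplicial sets

An object of $\mathbf B$ is a simplicial set with *marked* edges, *thin* triangles and *lean* triangles. Each class contains the degenerate simplices, and thin triangles are lean. To form $\mathbf B_{/S}$, one declares all edges of $S$ marked and all its triangles lean.

The *anodyne* maps are the weakly saturated class generated by the following maps. The first four are horn inclusions.

- **(A1)** $\Lambda^n_i\subset\Delta^n$ for $0<i<n$, with $(i-1,i,i+1)$ thin.
- **(A3)** $\Lambda^n_0\subset\Delta^n$ for $n\ge2$, with the edge $01$ collapsed and $(0,1,n)$ lean.
- **(A4)** $\Lambda^n_n\subset\Delta^n$ for $n\ge2$, with $(n-1,n)$ marked and $(0,n-1,n)$ lean.
- **(A5)** $\{1\}\subset\Delta^1$, with the edge marked.

The others only add decorations.

- **(A2)** In $\Delta^4$ with $024,123,013,134,012$ thin, make $014$ and $034$ thin.
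- **(S1)** In a thin $\Delta^2$ with $01$ and $12$ marked, mark $02$.
- **(S2)** Make a lean $\Delta^2$ thin.
- **(S3)** For $i=1,2$: in $\Delta^3$ with $(i-1,i,i+1)$ thin and all faces except $d_i$ lean, make $d_i$ lean.
- **(S4)** In $\Delta^3$ with $01$ collapsed and all faces except $d_0$ lean, make $d_0$ lean.
- **(S5)** In $\Delta^3$ with $23$ marked and all faces except $d_3$ lean, make $d_3$ lean.
- **(E)** In a Kan complex with all triangles thin, mark all edges.

A *2-Cartesian fibration* is a map $X\to S$ with the right lifting property against these maps. We use three results of [AS1], the paper that constructs the model structure. They are also inputs to [AS2], and we number them as they are quoted there.

- **(F1)** [Theorem 3.38] $\mathbf B_{/S}$ is a combinatorial simplicial model category. The cofibrations are the monomorphisms and the fibrant objects are the 2-Cartesian fibrations. Tensoring with a simplicial set is the product with its maximal decoration.
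- **(F2)** [Proposition 3.10] The pushout-product of an anodyne map and a cofibration is anodyne. In particular, anodyne maps are trivial cofibrations.
- **(F3)** [Proposition 3.35] A map of 2-Cartesian fibrations over $S$ is a weak equivalence if and only if it is one on every fibre.

### Two formal principles

**(Q)** Let $G\dashv R$ be a simplicial adjunction between simplicial model categories, with all objects in the source of $G$ cofibrant. If $G$ preserves cofibrations and $R$ preserves fibrant objects, then $G$ is left Quillen. Indeed, the identity $\mathrm{Map}(G-,Z)=\mathrm{Map}(-,RZ)$ for fibrant $Z$ shows that $G$ preserves weak equivalences.

**(I)** Consider two functors from simplicial sets over $S$ to a model category, both preserving colimits and cofibrations. A natural transformation between them is a weak equivalence if it is one on all simplices. This is skeletal induction with the gluing lemma. The same holds for marked-scaled simplicial sets if one also tests the marked edge and the decorated triangle.

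### The target category

We identify $\mathbf M$ with the full subcategory of $\mathbf B$ in which thin and lean triangles coincide. *In $\mathbf M$ we always call these triangles lean.* The reflection $L\colon\mathbf B\to\mathbf M$ keeps the marked edges and lean triangles. For a marked simplicial set $K$, let $K_\sharp\in\mathbf M$ have all triangles lean. The functor $(-)_\sharp$ has a right adjoint $Z\mapsto Z^{\mathrm{th}}$, which keeps the simplices all of whose triangles are lean.

**Lemma 1.**

*(a) With the cofibrations, fibrations and weak equivalences of $\mathbf B$, the category $\mathbf M$ is a combinatorial cartesian model category. The functor $L$ sends anodyne maps to trivial cofibrations.*

*(b) If $Z$ is fibrant, then $Z^{\mathrm{th}}$ is a quasi-category with exactly its equivalences marked. The functor $(-)_\sharp$ is left Quillen.*

*(c) Two maps $Y\to Y'$ in $\mathbf M$ agree in the homotopy category if they are joined by a simplicial homotopy $Y\times\Delta^1\to Y'$ with the following properties. Each edge $\{y\}\times\Delta^1$ goes to a marked edge, and each triangle with lean projection to $Y$ goes to a lean triangle.*

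*Proof.* (a) If $Z\to Y$ is a fibration in $\mathbf B$ and $Y\in\mathbf M$, then $Z\in\mathbf M$ by (S2). So factorizations stay in $\mathbf M$, and the model axioms are inherited. Generators are obtained by applying $L$. The unit $X\to LX$ is anodyne by (S2), which gives the claim about $L$.

By (F2), $Z^K$ is fibrant when $Z$ is. So $K\times-$ preserves weak equivalences by (Q), and the pushout-product axiom follows by two-out-of-three.

(b) The object $Z^{\mathrm{th}}$ lifts against the generating marked anodyne maps of [HTT, 3.1.1.1]. For inner horns use (A1) and (S3). For marked right horns use (A4), (A5) and (S5). The other two families are (S1) and (E). Now apply [HTT, 3.1.1.6] and (Q).

(c) We may assume $Y'$ fibrant. By (S1), the homotopy is then a map in $\mathbf M$ from the cylinder $Y\times(\Delta^1)^\sharp$. ∎

This is the model structure on $\mathbf M$ used in [AS2], since the cofibrations and fibrant objects agree. The list of generators there omits (S3), which in $\mathbf M$ follows from (A2) by [Lu, Remark 3.1.4].

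We call the objects of $\mathrm{Mod}_{\mathcal C}$ *modules*. Thus a module has actions $\mathcal C(c,d)_\sharp\times F(d)\to F(c)$. Put $h_c=\mathcal C(-,c)_\sharp$. By Lemma 1, the general theory of [HTT, §A.3.3] applies:

- The projective model structure exists. It is generated by the maps $h_c\times i$, with $i$ a (trivial) cofibration of $\mathbf M$, and is therefore $\mathbf M$-enriched.
- Left Kan extension $\psi_!$ along an enriched functor is left Quillen. It is a Quillen equivalence if $\psi$ is a weak equivalence.

### Rigidification

The mapping space $\mathfrak C[\Delta^n](a,b)$ is the nerve of the poset of subsets of $[n]$ with minimum $a$ and maximum $b$. Composition is union. The category $\mathfrak C^{\mathrm{sc}}[S]$ is $\mathfrak C[S]$ with a marking on its mapping spaces. The marked edges are the composites of degenerate edges and of the edges $02\subset012$ of thin triangles.

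A simplex of a cube is *interior* if it runs from the least vertex to the greatest. The other simplices form the boundary. We use the following combinatorial normal form [DS, §4], [Ri, Theorem 2.3].

**(N)** Every $k$-simplex of $\mathfrak C[S](s,t)$ is represented by a unique pair of data:

- a *necklace* $(\sigma_1,\dots,\sigma_r)$, $r\geq 0$, of nondegenerate simplices of dimensions $n_i>0$, joined end to start and leading from $s$ to $t$;
- an interior $k$-simplex of the cube $\prod_i\mathfrak C[\Delta^{n_i}](0,n_i)$.

To reach this form from any chain of subsets in a necklace, delete the vertices that occur in no term. Then split the simplices at the vertices that occur in every term, and collapse degeneracies.

## 3. The two functors

In §§3–4, $S$ is a simplicial set and $\phi\colon\mathfrak C[S]\to\mathcal C$ is any simplicial functor to a $\mathrm{Set}_\Delta^+$-category. We consider objects $X\in\mathbf M$ with a simplicial map $p\colon X\to S$. Fibre products over $S$ are formed in $\mathbf M$, with $S$ maximally decorated. The phrase *over $\Delta^n$* means that $S=\Delta^n$ and that $\phi$ is the identity of the minimally marked $\mathfrak C[\Delta^n]$.

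### Straightening

The underlying simplicial functor of $\mathrm{St}(X)=\mathrm{St}_\phi(X)$ is
$$c\longmapsto\big(\mathcal C\sqcup_{\mathfrak C[X]}\mathfrak C[X^\triangleright]\big)(c,*).$$
This construction preserves colimits and commutes with $\psi_!$ [HTT, §2.2.1]. For $X=\Delta^n$ over $\Delta^n$, its value at $a$ is
$$Q^n(a)=N\{U\subseteq[n]:\min U=a\}.$$
Write $Q^n$ for the cube $Q^n(0)$. Each $n$-simplex $\sigma$ of $X$ gives a map $\chi_\sigma\colon Q^n\to\mathrm{St}(X)(\phi p\sigma(0))$. Every simplex of $\mathrm{St}(X)(c)$ has the form $g\cdot\chi_\sigma(U_\bullet)$, with $g$ a simplex of a mapping space of $\mathcal C$.

The decorations are the smallest ones that make $\mathrm{St}(X)$ a module and satisfy these conditions:

- $\chi_e(0\subset01)$ is marked if the edge $e$ is marked;
- $\chi_\sigma(U_0\subseteq U_1\subseteq U_2)$ is lean if two of the $U_i$ have the same maximum;
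- $\chi_\sigma(0\subset01\subset012)$ is lean if the triangle $\sigma$ is lean.

Decorations in a colimit are the images of those in its terms. So $\mathrm{St}$ still preserves colimits, and $\psi_!\mathrm{St}_\phi=\mathrm{St}_{\psi\phi}$. For the same reason, pullback in $\mathbf M$ preserves colimits.

When $S$ is scaled and $\phi$ is defined on $\mathfrak C^{\mathrm{sc}}[S]$, the functor of [AS2] is $\mathrm{St}_\phi\circ L$. The markings contributed there by thin triangles of $X$ are already supplied by the action of $\mathcal C$. We omit $L$ from the notation.

### The fibre product

The maps $\max\colon Q^n(a)\to\Delta^n$ are natural in $[n]$ and invariant under the action. They therefore induce maps in $\mathbf M$
$$\lambda\colon\mathrm{St}(X)(c)\to X,\qquad g\cdot\chi_\sigma(U_\bullet)\mapsto\sigma(\max U_\bullet).$$

For a simplicial set $K$ over $S$, let $P_K$ be the straightening of the maximally decorated $K$, with all triangles declared lean. Put $P=P_S$. Using $\lambda\colon P(c)\to S$, define
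$$\Phi(X)(c)=P(c)\times_S X,\qquad \theta=(\mathrm{St}(p),\lambda)\colon\mathrm{St}(X)\to\Phi(X).$$
A triangle of $\Phi(X)(c)$ is lean exactly when its image in $X$ is lean. Clearly
$$\Phi(K\times X)=K\times\Phi(X)\qquad(K\in\mathbf M).\tag{1}$$

**Example.** Over $\Delta^n$ we have $P(a)=Q^n(a)$. Its marked edges are the edges $U\subseteq U\cup\{j\}$ with $j\ge\max U$. Suppose instead that $\Delta^n$ carries a scaling and $\mathcal C=\mathfrak C^{\mathrm{sc}}[\Delta^n]$. Then $U\subset U\cup\{j\}$ is also marked whenever $j$ lies between two consecutive elements of $U$ and forms a thin triangle with them.

**Lemma 2.** *The functors $\mathrm{St}$, $\Phi$ and $K\mapsto P_K$ preserve colimits and cofibrations.*

*Proof.* The claim about colimits follows from the remarks above.

Over $\Delta^n$, the module $h_0$ is a point at $0$ and empty elsewhere. So a map of modules $F\to G$ that is invertible at every $a>0$ is a pushout of $h_0\times(F(0)\to G(0))$.

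This applies to the straightening of $\partial\Delta^n\subset\Delta^n$, whose value at $0$ is $\partial Q^n\subset Q^n$. It also applies to the straightenings of the maps that mark $\Delta^1$ or make $\Delta^2$ lean. Applying $\psi_!$ shows that $\mathrm{St}$ preserves cofibrations.

The same argument applies to $K\mapsto P_K$. It builds $P$ from cells $h_c\times(\partial Q^n\subset Q^n)$, each mapping to $S$ through $Q^n$. Hence, for a cofibration $X\to X'$, the map $\Phi(X)\to\Phi(X')$ is a transfinite composite of pushouts of the cofibrations
$$h_c\times\Big((\partial Q^n\times_SX')\cup(Q^n\times_SX)\to Q^n\times_SX'\Big).\qquad∎$$

In particular, $\mathrm{St}$ and $\Phi$ have right adjoints, by the adjoint functor theorem.

## 4. The comparison

**Proposition 3.** *The map $\theta\colon\mathrm{St}(X)\to\Phi(X)$ is a weak equivalence for all $S$, $\phi$ and $X$.*

*Proof.* **Step 1: reduction to a map of simplices.** Apply (I) to the transformation
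$$\mathrm{St}(K\times_SX)\to P_K\times_SX$$
of functors of $K\to S$, evaluated at any object of $\mathcal C$. For $K=S$ this is $\theta$. For $K=\Delta^n$ it is obtained by applying some $\psi_!$ to the map $\theta$ of $K\times_SX$ over $\Delta^n$. By Lemma 2, the latter is a map of cofibrant modules. So we may work over $\Delta^n$.

By (I) again, we may assume that $X$ is a minimally decorated $\Delta^m$, a marked $\Delta^1$, or a lean $\Delta^2$. Thus $p$ is a monotone map $[m]\to[n]$.

Fix $s\in[n]$. Then $R=\Phi(X)(s)$ is the nerve of the poset
$$\{(U,x):U\subseteq[n],\ x\in[m],\ \min U=s,\ \max U=p(x)\}.$$
A simplex of $\mathrm{St}(X)(s)$ is a class $[W,V]$. Here $W$ is a chain in $\mathfrak C[\Delta^n](s,p(a))$ and $V$ is a chain in $Q^m(a)$, for some $a\in[m]$. The relations are
$$[W\cup pA,V]=[W,A\cup V],\tag{2}$$
for chains $A$ in the mapping spaces of $\mathfrak C[\Delta^m]$. All operations on chains are termwise. We have $\theta[W,V]=(W\cup pV,\max V)$.

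On both sides, a triangle is lean exactly when its image in $X$ is lean. Nondegenerate marked edges occur only when $X$ is the marked $\Delta^1$. They are the edges $[W,0\subset01]$ with $W$ constant, and their images under $\theta$.

Let $R_0\subseteq R$ consist of the chains $(U_0,x_0)\le\dots\le(U_k,x_k)$ such that every element of $U_k$ greater than $p(x_0)$ lies in the image of $p$. This subcomplex contains the image of $\theta$, and hence all marked edges.

**Step 2: $\mathrm{St}(X)(s)\to R_0$ is a weak equivalence.** On $R_0$ define
$$\kappa(U_\bullet,x_\bullet)=\big[\,U_\bullet\cap[s,p(x_0)],\ \ p^{-1}(U_\bullet)\cap[x_0,x_\bullet]\,\big].$$
The definition of $R_0$ gives, for $l\le i$,
$$p\big(p^{-1}(U_i)\cap[x_0,x_l]\big)=U_i\cap[p(x_0),p(x_l)].$$
Taking $l=1$ and using (2) shows that $\kappa$ commutes with $d_0$. It plainly commutes with the other faces and with degeneracies, and it preserves decorations. Taking $l=i$ shows that $\theta\kappa=\mathrm{id}$.

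For nonempty $V\subseteq[m]$ put $\overline V=p^{-1}(pV)\cap[\min V,\max V]$. For composable $A$ and $V$ we have $p\overline A=pA$ and $\overline{A\cup V}=\overline A\cup\overline V$. So the inclusions $V\subseteq\overline V$ respect (2). They define a homotopy from the identity to the map $[W,V]\mapsto[W,\overline V]$.

By (2), every simplex has a representative in which $V_0$ is a singleton. Such representatives show that the homotopy ends at $\kappa\theta$ and is constant on vertices. It does not change $\max V$, so it preserves lean triangles. By Lemma 1(c), $\kappa$ is a homotopy inverse of $\theta$.

**Step 3: $R_0\to R$ is a trivial cofibration.** Let $\tau=(U_\bullet,x_\bullet)$ be a nondegenerate $k$-simplex outside $R_0$. Let $z$ be the largest element of $U_k$ outside the image of $p$, so that $z>p(x_0)$. Let $(U,x)$ be the first vertex of $\tau$ with $z\in U$. Call $(U\setminus\{z\},x)$ the *pivot* of $\tau$.

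The pivot is a vertex of $R$. It is smaller than $(U,x)$ and at least as large as every earlier vertex of $\tau$. It differs from $(U_0,x_0)$, because $p(x)>z>p(x_0)$.

Inserting or deleting the pivot changes neither $z$ nor the pivot. So the nondegenerate simplices outside $R_0$ fall into pairs $(\tau,d_l\tau)$, where the $k$-simplex $\tau$ contains its pivot in position $l$, with $0<l<k$. Adjoin these pairs in increasing lexicographic order of $(z,k,-l)$.

Consider a face $d_i\tau$ with $i\ne l$. If it lies in $R_0$ or has smaller $z$, it is already present. Otherwise there are two cases.

- If $i\ne l+1$, it contains its pivot and has dimension $k-1$.
- If $i=l+1$, it belongs to a pair with invariants $(z,k,-(l+1))$.

In both cases it is already present. Thus $\tau$ is attached along $\Lambda^k_l$.

Since $x_l=x_{l+1}$, the triangle $(l-1,l,l+1)$ of $\tau$ is lean, so (A1) applies. No marked edge is added. If $k=3$ and the new face $d_l\tau$ is lean, then all faces of $\tau$ are lean, and (S3) supplies this decoration. ∎

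## 5. The Quillen property

From now on $S$ is scaled, and $\mathrm{St}$ and $\Phi$ are functors on $\mathbf B_{/S}$. Their right adjoints are $\mathrm{Un}$ and $\Psi$.

**Proposition 4.** *For every enriched functor $\phi\colon\mathfrak C^{\mathrm{sc}}[S]\to\mathcal C$, the functors $\mathrm{St}$ and $\Phi$ are left Quillen.*

*Proof.* It suffices to show that they send each generating anodyne map $A\to B$ to a weak equivalence. Indeed, $\Psi$ then preserves fibrant objects, so $\Phi$ is left Quillen by (1), (Q) and Lemma 2. The claim for $\mathrm{St}$ follows from Lemma 2 and Proposition 3.

By Proposition 3, we may test each generator with either functor. Since $\mathrm{St}$ commutes with $\psi_!$, we may assume that $S$ is the underlying scaled simplicial set of $B$ and that $\phi=\mathrm{id}$. We use the section
$$\rho\colon\Delta^n\to Q^n,\qquad j\mapsto[j]=\{0,\dots,j\}$$
of the map $\max$.

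**(A4) and (A5).** The map $\Phi(A)\to\Phi(B)$ is invertible at $a>0$. At $0$, the missing nondegenerate simplices are the chains whose maxima include $0,\dots,n-1$. These are $\rho$ and $d_n\rho$. The map $\rho$ preserves decorations, so the inclusion is a pushout of $LA\to LB$.

**(A1).** Again only the value at $0$ changes. The missing chains are those whose maxima include every $j\ne i$. Each term of such a chain is either $[j]$, or $[j]'=[j]\setminus\{i\}$ with $j>i$. So the missing nondegenerate simplices are the $n$-simplices
$$\tau_m=\big([0],\dots,[i-1],\ [i+1]',\dots,[m]',\ [m],\dots,[n]\big),\qquad i\le m\le n,$$
and their faces $d_m\tau_m$. Here $\tau_i=\rho$. For $m>i$ we have $d_{m-1}\tau_m=d_{m-1}\tau_{m-1}$. All other faces lie in $\Phi(A)(0)$.

Attach $\tau_i,\dots,\tau_n$ in this order, $\tau_m$ along $\Lambda^n_m$.

- For $m<n$, the triangle $(m-1,m,m+1)$ of $\tau_m$ has maxima $(i-1,i,i+1)$ or $(m,m,m+1)$. It is lean, so (A1) applies.
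- For $m=n$, the last edge $[n]'\subset[n]$ is marked and the triangle $([0],[n]',[n])$ is lean. So (A4) applies.

The new faces $d_m\tau_m$ lie over the undecorated face $d_i$ of $B$, so they carry no decoration.

**(A3).** Let $A'\subset B'$ be $\Lambda^n_0\subset\Delta^n$ with $01$ marked and $(0,1,n)$ lean. Then $LA\to LB$ is a pushout of $A'\to B'$. The collapse maps $A'\to LA$ and $B'\to LB$ are weak equivalences by left properness. So $A'\to B'$ is a trivial cofibration in $\mathbf M$.

Let $\psi\colon\mathfrak C[\Delta^n]\to\mathcal C$ be induced by the collapse. By Proposition 3, it suffices to show that $\psi_!\Phi(A')\to\psi_!\Phi(B')$ is a weak equivalence, where $\Phi$ is formed over $\Delta^n$.

For $K=A'$ or $B'$, define a module $D_K$ by
$$D_K(0)=K,\qquad D_K(1)=K\cap\Delta^{\{1,\dots,n\}},\qquad D_K(a)=\varnothing\quad(a>1),$$
with the arrow $0\to1$ acting by inclusion. Map $D_K$ to $\Phi(K)$ by $j\mapsto\{a,\dots,j\}$ at the object $a$.

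The chains missing from $\Phi(A')$ are those whose maxima include $1,\dots,n$. They are exactly the images of the simplices missing from $D_{A'}$. So $\Phi(A')\to\Phi(B')$ is a pushout of $D_{A'}\to D_{B'}$. Since $\psi$ sends the arrow $0\to1$ to an identity, $\psi_!D_K=h_{\psi(0)}\times K$. This proves the claim.

For the remaining generators, $\mathrm{St}(A)\to\mathrm{St}(B)$ only adds decorations, so it is an epimorphism. Choose a trivial cofibration $u\colon\mathrm{St}(A)\to F$ with $F$ fibrant. *It suffices to show that $u$ respects the new generating decorations.* The resulting map $\mathrm{St}(B)\to F$ is then a pushout of $u$, and two-out-of-three applies.

**(S2).** There are no new decorations.

**(S1) and (E).** For an edge $e\colon x\to y$ of $A$, put $\tilde e=u\chi_e(0\subset01)$. Regard it as a morphism in the homotopy category of $F(x)^{\mathrm{th}}$. By Lemma 1(b), it is marked if and only if it is invertible. A thin triangle $\sigma$ with edges $e_{ij}$ gives a square $u\chi_\sigma$, and hence a relation
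$$e_{01}^*(\tilde e_{12})\circ\tilde e_{01}=\varepsilon\circ\tilde e_{02}$$
with $\varepsilon$ invertible. This settles (S1).

In a Kan complex, every edge is the edge $e_{01}$ of a triangle with $e_{02}$ degenerate. So every $\tilde e$ has a left inverse. For such a triangle, $e_{01}^*(\tilde e_{12})$ then has both a left and a right inverse. Hence $\tilde e_{01}$ is invertible, which settles (E).

**(A2), (S3), (S4) and (S5).** Let $\sigma\colon\Delta^n\to A$ be the top simplex. Put $Z=F(\sigma(0))$ and $q=u\chi_\sigma\colon Q^n\to Z$. Let $\tilde A$ be $\Delta^n$ with the decorations pulled back from $A$.

Over $\Delta^n$, the map $\mathrm{St}(\tilde A)(0)\to\Phi(\tilde A)(0)$ is the identity on $Q^n$, and is a trivial cofibration by Proposition 3. Since $Z$ is fibrant, $q$ respects the decorations of $\Phi(\tilde A)(0)$.

It follows that $q\rho$ defines a map $LA\to Z$; in case (S4) it is degenerate on $01$. This map extends to $LB$. So $q([a],[b],[c])$ is lean for each new lean triangle $abc$.

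For (S5), this is the image of the new generating triangle. The same holds for (S4), because the collapsed edge $01$ acts as an identity.

For (A2) and (S3), the new triangles have the form $0bn$. We must show that $q(\{0\},\{0,b\},\{0,b,n\})$ is lean. First, $q$ sends $\{0,b,n\}\subset[n]$ to a marked edge. For (S3) this edge comes from the given thin triangle. For (A2), apply (S1) to
$$014\subset0134\subset01234\qquad\text{and}\qquad034\subset0134\subset01234,$$
whose steps come from the thin triangles $134$, $013$ and $123$.

Now consider the images under $q$ of the tetrahedra
$$\big(\{0\},\{0,b\},[b],[n]\big)\qquad\text{and}\qquad\big(\{0\},\{0,b\},\{0,b,n\},[n]\big).$$
Faces with a repeated maximum are lean, and so is $q([0],[b],[n])$. By (S3), the first tetrahedron shows that $q(\{0\},\{0,b\},[n])$ is lean. By (S5), the second then gives the required triangle. ∎

## 6. Lifting the contraction

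In this section $\mathcal C=\mathfrak C^{\mathrm{sc}}[S]$, $\phi=\mathrm{id}$, and $X\to S$ is a 2-Cartesian fibration.

For $n\ge1$ write $Q^n=Q^{n-1}\times\Delta^1$, where the last coordinate records whether $n\in U$. Identify $Q^{n-1}$ with $Q^{n-1}\times\{0\}$. Define the open box
$$O^n=Q^{n-1}\cup(\partial Q^{n-1}\times\Delta^1).$$
A chain $U_0\subseteq\dots\subseteq U_k$ lies outside $O^n$ exactly when $U_0\subseteq\{0,n\}$ and $U_k=[n]$.

For an $n$-simplex $\sigma$ of $S$, let $Q_\sigma$ be the cube $Q^n$, mapped to $S$ by $\sigma\circ\max$, with all triangles lean. Its marked edges are the edges $U\subseteq U\cup\{j\}$ with $j\ge\max U$, together with $02\subset012$ if $\sigma$ is a thin triangle. Then $\chi_\sigma\colon Q_\sigma\to P(\sigma(0))$ is a map in $\mathbf M$. For a subcomplex $K\subseteq Q_\sigma$, write $X|K=K\times_SX$.

**Lemma 5.** *The inclusion $X|O^n\to X|Q_\sigma$ is a trivial cofibration in $\mathbf M$.*

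*Proof.* Put $Y=X|Q_\sigma$ and $Y_0=X|Q^{n-1}$. The inclusions $U\setminus\{n\}\subseteq U$ give a homotopy $G\colon Y\times\Delta^1\to Q^n$. We lift its image in $S$ to a map $H\colon Y\times\Delta^1\to X$ that equals the projection on $(Y\times\{1\})\cup(Y_0\times\Delta^1)$.

In a prism $\Delta^k\times\Delta^1$, write $i$ for $(i,0)$ and $i'$ for $(i,1)$. We require the following.

- Over each vertex of $Y$, the edge $H(0,0')$ is marked.
- Over each edge of $Y$, the triangle $H(0,0',1')$ is thin and the triangle $H(0,1,1')$ is lean.

These conditions hold on $Y_0$. The second also holds automatically over degenerate edges.

The key point is that *the triangle $(0,0',1')$ always has degenerate image in $S$*. Over an edge $U\subseteq V$, its image under $G$ is $(U\setminus\{n\},U,V)$. If $n\notin U$, the first two terms agree. If $n\in U$, the last two terms have the same maximum.

Construct $H$ by induction over the nondegenerate $k$-simplices of $Y$ outside $Y_0$. For $k=0$ use (A5). For $k\ge1$ fill the simplices
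$$\pi_i=(0,\dots,i,i',\dots,k'),\qquad i=0,\dots,k,$$
in this order, $\pi_i$ along $\Lambda^{k+1}_{i+1}$.

- For $i<k$ use (A1), with the triangle $(i,i',(i+1)')$.
- For $i=k$ use (A4), with the edge $(k,k')$ and the triangle $(0,k,k')$.

For $k=1$, the key point permits the first filling, and the two fillers have the required decorations. For $k>1$, the decorations needed for the fillings are present by induction.

We obtain a simplicial homotopy $(G,H)\colon Y\times\Delta^1\to Y$ from a retraction $r\colon Y\to Y_0$ to the identity. We check the hypotheses of Lemma 1(c).

*Lean triangles.* Triangles over edges of $Y$ go to lean triangles by construction. Over a lean triangle of $Y$, the triangle $H(0',1',2')$ is lean. Apply (S3) to $\pi_0$, then (S3) to $\pi_1$, then (S5) to $\pi_2$. This shows in turn that $H(0,1',2')$, $H(0,1,2')$ and $H(0,1,2)$ are lean.

*The map $r$ preserves marked edges.* Take a marked edge of $Y$ over $U\subseteq V$. By inspection, $U\setminus\{n\}\subseteq V\setminus\{n\}$ is marked in $Q_\sigma$. The triangle $(U\setminus\{n\},V\setminus\{n\},V)$ is either degenerate, or equals $(0,01,012)$ with $\sigma$ thin. So its image in $S$ is thin, and $H(0,1,1')$ is thin by (S2).

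Both triangles of the square in $X$ are now thin, and its edges $00'$, $11'$ and $0'1'$ are marked. Lifting against the pushout-product of (A5) with the map that marks an edge shows that $H(0,1)$ is marked.

Hence $Y_0\to Y$ is a trivial cofibration. The homotopy restricts to $X|(\partial Q^{n-1}\times\Delta^1)$, so the inclusion of $X|\partial Q^{n-1}$ into this object is also a trivial cofibration. So is its pushout $Y_0\to X|O^n$. Two-out-of-three finishes the proof. ∎

The vertex $\chi_s$ of $P(s)$ lies over $s$. It gives an inclusion $X_s\to\Phi(X)(s)$.

**Proposition 6.** *The map $X_s\to\Phi(X)(s)$ is a trivial cofibration for every vertex $s$ of $S$.*

*Proof.* Let $\nu=(\sigma_1,\dots,\sigma_r)$, $r\ge1$, be a necklace in $S$ starting at $s$, as in (N). Put $n=n_r$ and
$$C_\nu=\prod_{i<r}\mathfrak C[\Delta^{n_i}](0,n_i).$$
Give this cube the marking pulled back from $\mathcal C(s,\sigma_r(0))$, and make all its triangles lean. The action gives a map in $\mathbf M$
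$$C_\nu\times Q_{\sigma_r}\to P(s),\qquad(g,U)\mapsto g\cdot\chi_{\sigma_r}(U).$$
We claim that $P(s)$ is built from the vertex $\chi_s$ by attaching the cells
$$(\partial C_\nu\times Q_{\sigma_r})\cup(C_\nu\times O^n)\longrightarrow C_\nu\times Q_{\sigma_r},\tag{3}$$
one for each $\nu$, in increasing lexicographic order of $(\sum n_i,-r)$.

Apply (N) to the simplicial set $P(s)=\mathfrak C[S^\triangleright](s,*)$. A necklace from $s$ to $*$ has the form $(\tau_1,\dots,\tau_q,\tau*\Delta^0)$, with $\tau$ a nondegenerate simplex of $S$. There are three cases for its interior simplices.

- If $\dim\tau>0$, they are the new simplices of (3) with $U_0=\{0\}$, for $\nu=(\tau_1,\dots,\tau_q,\tau)$.
- If $\dim\tau=0$ and $q>0$, they are the new simplices of (3) with $U_0=\{0,n\}$, for $\nu=(\tau_1,\dots,\tau_q)$.
- If $\dim\tau=0$ and $q=0$, they are $\chi_s$ and its degeneracies.

So every simplex outside $\{\chi_s\}$ occurs exactly once as a new simplex of a cell. To normalize a simplex in the source of (3), one must delete a vertex of $\nu$ or split one of its simplices. This lowers $\sum n_i$, or preserves it and raises $r$. Such a simplex therefore lies in an earlier stage. This proves the claim for the underlying simplicial sets.

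All triangles are lean, so it remains to check that each marked edge of $P(s)$ is marked in its own cell. Such an edge has the form $g\cdot\chi_e(0\subset01)$, with $g$ marked and $e$ an edge of $S$.

If $e$ is nondegenerate, then $\sigma_r=e$ and the claim is clear. If $e$ is degenerate, write $g$ in normal form. Its factors come from edges and thin triangles. The last factor gives the marked edge $01\subseteq01$ or $02\subset012$ of $Q_{\sigma_r}$, and the others give a marked edge of $C_\nu$. This proves the claim.

Now pull back along $X\to S$. The cell $C_\nu\times Q_{\sigma_r}$ maps to $S$ through its second factor. So (3) becomes the pushout-product of $\partial C_\nu\to C_\nu$ with $X|O^n\to X|Q_{\sigma_r}$. This is a trivial cofibration by Lemmas 1(a) and 5. The map $X_s\to\Phi(X)(s)$ is a transfinite composite of pushouts of these maps. ∎

## 7. Proof of the Theorem

**Part 1.** First let $\phi=\mathrm{id}$, and let $F$ be a fibrant module. By (1) and adjunction, the fibre $\Psi(F)_s$ is the $\mathbf M$-valued mapping object $\underline{\mathrm{Hom}}(\Phi\{s\},F)$. The map
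$$\theta\colon h_s=\mathrm{St}\{s\}\to\Phi\{s\}$$
is a weak equivalence of cofibrant modules. Restriction along it is therefore a weak equivalence $\Psi(F)_s\to F(s)$.

Let $X$ be fibrant, and let $f\colon\Phi(X)\to F$ have adjoint $f'\colon X\to\Psi(F)$. The square
$$\begin{array}{ccc}
X_s&\xrightarrow{\ f'_s\ }&\Psi(F)_s\\
\downarrow&&\downarrow\\
\Phi(X)(s)&\xrightarrow{\ f(s)\ }&F(s)
\end{array}$$
commutes. Its left map is a weak equivalence by Proposition 6, and we have just seen that its right map is one. By (F3), $f$ is a weak equivalence if and only if $f'$ is.

The same holds for arbitrary $X$: extend $f'$ along a trivial cofibration from $X$ to a fibrant object, and use Proposition 4. Thus $\Phi\dashv\Psi$ is a Quillen equivalence. By Propositions 3 and 4, so is $\mathrm{St}\dashv\mathrm{Un}$.

For a general weak equivalence $\phi$, the functor $\mathrm{St}_\phi=\phi_!\circ\mathrm{St}_{\mathrm{id}}$ is a composite of left Quillen equivalences.

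**Part 2.** Both categories are tensored over $\mathrm{Set}_\Delta^+$ by $K_\sharp\times-$. Their marked mapping objects between fibrant-cofibrant objects are fibrant, by (F2) and Lemma 1. The enrichment of $\mathrm{Un}$ is induced by the map
$$t=(\mathrm{pr}_1\lambda,\ \mathrm{St}(\mathrm{pr}_2))\colon\mathrm{St}(K_\sharp\times X)\to K_\sharp\times\mathrm{St}(X).$$
By (1) we have $(K_\sharp\times\theta)\circ t=\theta$. So $t$ is a weak equivalence.

Let $F$ and $G$ be fibrant-cofibrant modules. On homotopy classes of maps from $K$, the map $\mathrm{Map}(F,G)\to\mathrm{Map}(\mathrm{Un}F,\mathrm{Un}G)$ becomes
$$[K_\sharp\times F,\,G]\to[\mathrm{St}(K_\sharp\times\mathrm{Un}F),\,G].$$
This is induced by $t$ and the counit, which are weak equivalences. So it is bijective for all $K$, and $\mathrm{Un}$ is a weak equivalence on mapping objects. It is essentially surjective by Part 1. Taking scaled nerves, and writing $(-)^\circ$ for fibrant-cofibrant objects, we obtain
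$$N^{\mathrm{sc}}\big(\mathrm{Mod}_{\mathfrak C^{\mathrm{sc}}[S]}^\circ\big)\simeq N^{\mathrm{sc}}\big(\mathbf B_{/S}^\circ\big)=2\mathrm{Cart}(S).$$

As in [AS2], the left side is identified by Lurie's general rectification of diagrams, which does not involve fibrations over $S$. For a combinatorial $\mathrm{Set}_\Delta^+$-enriched model category $\mathbf A$ and a small cofibrant $\mathrm{Set}_\Delta^+$-category $\mathcal D$, evaluation exhibits $(\mathbf A^{\mathcal D})^\circ$ as the exponential of $\mathbf A^\circ$ by $\mathcal D$ in the homotopy category of enriched categories [HTT, §A.3.4; compare the proof of 4.2.4.4]. Under the Quillen equivalence $\mathfrak C^{\mathrm{sc}}\dashv N^{\mathrm{sc}}$, exponentials correspond to functor ∞-bicategories [Lu, §4.2].

Take $\mathbf A=\mathbf M$ and $\mathcal D=\mathfrak C^{\mathrm{sc}}[S^{\mathrm{op}}]$. Since $\mathrm{Bicat}_\infty=N^{\mathrm{sc}}(\mathbf M^\circ)$, the left side is equivalent to $\mathrm{Fun}(S^{\mathrm{op}},\mathrm{Bicat}_\infty)$. ∎
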